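# A short proof of the Keum–Zhang theorem on open K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keum and Zhang determined the fundamental group of the smooth part of a K3 surface whose singular points are all of type $A_{p-1}$, with $p$ prime. We derive their classification, for all primes at once, from an Euler number count, a dimension count modulo $p$, and the $L^2$-index theorem. Neither deformations of K3 surfaces nor Ricci-flat metrics are used. Every case is realized by an explicit surface.

## Introduction

The ground field is $\mathbf C$. Fix a prime $p$. Let $X$ be a normal projective surface whose minimal resolution $\widetilde X$ is a K3 surface and whose singular locus consists of $c$ points of type $A_{p-1}$. Write $X^0$ for its smooth part, $\Delta\subset\widetilde X$ for the exceptional divisor, and $\mathbf Z[\Delta]\subset H^2(\widetilde X,\mathbf Z)$ for the lattice spanned by the components of $\Delta$. Let $Y\to X$ be the universal cover of $X^0$, completed over the singular points as in 1.1 below.

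The group $\pi_1(X^0)$ was computed by Keum and Zhang [KZ, Theorem 1]. Its finite quotients are easy to control. The difficulty is to exclude an infinite group with few finite quotients, and this has been done in two ways.

The first way is to deform $X$. In [KZ], Nikulin's uniqueness theorem for lattice embeddings and the connectedness of a moduli space reduce the problem to special surfaces. These are treated prime by prime, using also the theorems of Nikulin [Ni1] and Barth [B] on 16 nodes and 9 cusps, and Xiao's list [X]. Catanese, Keum and Oguiso [CKO] deform to an elliptic surface when $\Delta$ has at most 15 components.

The second way is to put a Ricci-flat metric on $X$. Campana [C2] combines the orbifold versions of Yau's theorem and of the Cheeger–Gromoll splitting theorem. He shows, for arbitrary Du Val singularities, that $\pi_1(X^0)$ is finite unless $X$ is a quotient of a torus. See [FGSW] for a recent extension to all dimensions.

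Here we keep $X$ fixed and use an arbitrary Kähler metric. We prove the theorem of Keum and Zhang in full; Table 1 is at the end of the paper.

**Theorem 1.** *Suppose that $c\ge1$. Then $X$ belongs to one of the 18 rows of Table 1, which gives $\pi_1(X^0)$ and $\operatorname{Sing}Y$. Every row occurs, with every value of $c$ listed in it. In particular:*

(1) *One has $p\le19$, and $X^0$ is simply connected when $p>7$.*

(2) *If $\pi_1(X^0)$ is finite, it is $(\mathbf Z/p)^k$ with $0\le k\le4$, and $Y$ is a K3 surface whose singular points, if any, are of type $A_{p-1}$.*

(3) *If $\pi_1(X^0)$ is infinite, then $(p,c)$ is $(2,16)$ or $(3,9)$, and $X$ has a $\mathbf Z/p$-cover by an abelian surface $X_1$, unramified over $X^0$. There is a split exact sequence*
$$1\to\pi_1(X_1)=\mathbf Z^4\to\pi_1(X^0)\to\mathbf Z/p\to1,$$
*and $Y\to X$ is the composite $\mathbf C^2\to X_1\to X$.*

**Remark 2.** (1) In the statement in [KZ], $\pi_1(X_1)$ is misprinted as $\mathbf Z\oplus\mathbf Z$. The table there has $\mathbf Z^4$.

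(2) None of the results in the papers just mentioned is used. Beyond textbook facts on surfaces, we quote two general theorems: the $L^2$-index theorem and the Gauss–Bonnet formula for orbifolds. Both are stated in 2.1. The examples are needed only for existence.

(3) The idea of proving finiteness of fundamental groups by the $L^2$-index theorem comes from Gromov [G] and Campana [C1]; see also [Ko], [Ta] and [GKP, §8]. We apply it to an action with fixed points, after resolving the singularities that do not contribute to $\pi_1(X^0)$. The two counts in §1 are versions of standard ones, found in [Ni1], [Ni2], [B], [X] and [KZ].

(4) If $W^0$ is the complement of a configuration $cA_{p-1}$ on an Enriques surface, Theorem 1 applies to the K3 cover with $2c$ points. So $\pi_1(W^0)$ is soluble. It is infinite for $(p,c)=(2,8)$, and of order $2p^k$ with $k\le4$ otherwise. We do not revisit the finer list for Enriques surfaces in [KZ], which is corrected in the case $4A_2$ in [RS], or the application to Fano 3-folds.

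Finite covers are treated in §1 and infinite ones in §2. The classification is proved in §3, and the examples are given in §4.

## §1. The case of a finite cover

**1.1.** We allow $c=0$ and put $G=\pi_1(X^0)$. Since $\mathbf Z[\Delta]$ is negative definite and $H^2(\widetilde X,\mathbf Z)$ has signature $(3,19)$,
$$c(p-1)\le19.\tag{1}$$

A singular point $s$ has a neighbourhood $U/\mu_p$, where $U\subset\mathbf C^2$ is a ball and $\zeta\in\mu_p$ acts by $\operatorname{diag}(\zeta,\zeta^{-1})$. Let $g_s\in G$ be the image of a generator of the local fundamental group $\mu_p$, defined up to conjugacy. Call $s$ *essential* if $g_s\ne1$. The minimal resolution of $U/\mu_p$ is simply connected. So, by van Kampen's theorem, *resolving $s$ replaces $G$ by its quotient by the normal closure of $g_s$.*

A quotient $Q$ of $G$ defines a connected Galois cover of $X^0$. Add one point to each component lying over a punctured neighbourhood of a singular point. This gives a normal surface $Z$ with a properly discontinuous action of $Q$, such that $Z/Q=X$. As $p$ is prime, there are only two local pictures.

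- If $g_s\neq1$ in $Q$, the components over $U/\mu_p$ are copies of $U$. We call $s$ a *branch point*.
- Otherwise they are copies of $U/\mu_p$.

Thus all stabilizers have order 1 or $p$. The holomorphic 2-form of $X^0$ pulls back and extends, by Hartogs' theorem, to a $Q$-invariant 2-form $\Omega$ without zeros on the smooth part of $Z$. For $Q=G$ we obtain $Y$, whose branch points are the essential points.

For $0\le b\le c$ put
$$\varepsilon(b)=24-bp+\frac bp .$$
Here $24-bp$ is the Euler number of the complement in $\widetilde X$ of $b$ of the chains in $\Delta$. The inequality $\varepsilon(b)\le0$ means $b(p-1)\ge24p/(p+1)$, and the right side is at least 20 for $p\geq 5$. Hence, by (1),
$$\varepsilon(b)\le0\ \Longrightarrow\ (p=2,\ b\ge16)\ \text{ or }\ (p=3,\ b=9).\tag{2}$$

**Lemma 1.2.** *Suppose that $Q$ is finite and $Z\to X$ has $b$ branch points. Then one of the following holds.*

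(1) *$Z$ is an abelian surface, and $(p,c)=(2,16)$ or $(3,9)$.*

(2) *$Q=(\mathbf Z/p)^k$, and $Z$ is a K3 surface with $\operatorname{Sing}Z=p^k(c-b)A_{p-1}$. Either $k=b=0$, or $(p,k,b)$ is one of*
$$(2,1,8),\ (2,2,12),\ (2,3,14),\ (2,4,15),\ (3,1,6),\ (3,2,8),\ (5,1,4),\ (7,1,3).$$

*Proof.* By 1.1, $Z$ has $|Q|(c-b)$ singular points, all of type $A_{p-1}$, and it has $|Q|/p$ points over each branch point. So its minimal resolution $\widetilde Z$ has Euler number $|Q|\,\varepsilon(b)$. Being projective with trivial canonical bundle, $\widetilde Z$ is abelian or K3.

If it is abelian, it contains no rational curve, so $Z=\widetilde Z$ and $b=c$. Moreover $\varepsilon(c)=0$, which gives the first case.

Suppose that it is K3. Every element of $Q$ preserves $\Omega$, so it has holomorphic Lefschetz number 2 and hence a fixed point. Therefore every element has order 1 or $p$, and $|Q|=p^k$. The equation $24=p^k\varepsilon(b)$ gives $b=0$ if $k=0$. Otherwise it reads
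$$b\,p^{k-1}(p^2-1)=24\,(p^k-1).$$
Thus $p^{k-1}$ divides 24. So $k\le4$ for $p=2$, $k\le2$ for $p=3$, and $k=1$ for $p\ge5$. Groups of exponent 2 and groups of order $p$ or $p^2$ are abelian, whence $Q=(\mathbf Z/p)^k$. For $k=1$ we get $b=24/(p+1)$, and inequality (1) forces $p\le7$. Solving for $b$ gives the list. ∎

**Lemma 1.3.** *Let $h=\dim_{\mathbf F_p}\operatorname{Hom}(G,\mathbf F_p)$. Then $cp\le22+2h$. Moreover, $\mathbf Z[\Delta]$ is primitive if and only if $h=0$.*

*Proof.* Take coefficients in $\mathbf F_p$. By Lefschetz duality and $H_3(\widetilde X)=0$,
$$\operatorname{Hom}(G,\mathbf F_p)=H^1(\widetilde X\setminus\Delta)\cong H_3(\widetilde X,\Delta)=\ker\bigl(H_2(\Delta)\to H_2(\widetilde X)\bigr).$$
So the image $V$ of $H_2(\Delta)$ has dimension $c(p-1)-h$. For each chain $E_1,\dots,E_{p-1}$ in $\Delta$, the class $\sum jE_j$ is orthogonal modulo $p$ to all components of $\Delta$. The images of these $c$ independent classes span a subspace of $V^\perp$ of dimension at least $c-h$. The form on $H_2(\widetilde X)$ is nondegenerate, so
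$$22=\dim V+\dim V^\perp\ge cp-2h.$$

The lattice $\mathbf Z[\Delta]$ has discriminant $\pm p^c$, so its index in its primitive closure is a power of $p$. This index is 1 exactly when the kernel above vanishes. ∎

## §2. The case of an infinite cover

**2.1.** Let a discrete group $G$ act faithfully, properly and cocompactly, by holomorphic isometries, on a connected Kähler surface $M$. Write $\int_{M/G}$ for integration over a fundamental domain, and $c_1,c_2$ for the Chern forms of the metric.

Let $\mathcal H^q$ be the space of square-integrable $(0,q)$-forms annihilated by $\bar\partial$ and $\bar\partial^*$. For an orthonormal basis $(\alpha_i)$ of $\mathcal H^q$, put
$$h^q_{(2)}=\int_{M/G}\sum_i|\alpha_i|^2\,d\mathrm{vol}\ \ge0 .$$
The *$L^2$-index theorem* for $\bar\partial+\bar\partial^*$ says that these numbers are finite and that
$$h^0_{(2)}-h^1_{(2)}+h^2_{(2)}=\frac1{12}\int_{M/G}(c_1^2+c_2).\tag{3}$$
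It is due to Atiyah [A] for free actions. For proper actions see Wang [W, formula (1.1) and §6]. Unlike the formula for the ordinary index on $M/G$, it has no terms coming from fixed points.

Suppose that the action is free except over $b$ points of $M/G$, where the stabilizers have order $p$. If $e^0$ is the Euler number of the complement of these points, the *Gauss–Bonnet formula* of Satake [Sa] reads
$$\int_{M/G}c_2=e^0+\frac bp.\tag{4}$$

**Proposition 2.2.** *Let $b$ be the number of essential points of $X$. If $G=\pi_1(X^0)$ is infinite, then $\varepsilon(b)\le0$.*

*Proof.* Resolving the inessential points changes neither $G$ nor $b$. We may therefore assume that all singular points are essential. Then $Y$ is smooth, $Y/G=X$, and $\Omega$ is an invariant 2-form on $Y$ without zeros.

Pull back a Fubini–Study form from $X$ to $Y$. The result is semipositive, and it is positive except at the centres of the balls $U$. In each ball add $\delta\, i\partial\bar\partial(\chi|z|^2)$, where $\chi$ is a fixed radial cut-off function equal to 1 near the centre. For small $\delta>0$ this gives a $G$-invariant Kähler metric.

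The form $c_1$ is a constant multiple of $dd^c\log|\Omega|^2$, and $|\Omega|$ is $G$-invariant. Hence $\int_{Y/G}c_1^2=0$ by Stokes' theorem. Now (3) and (4) give
$$h^0_{(2)}-h^1_{(2)}+h^2_{(2)}=\varepsilon(b)/12 .$$
It suffices to show that $\mathcal H^0=\mathcal H^2=0$.

An element of $\mathcal H^0$ is a square-integrable holomorphic function $f$. Choose a compact set $K$ with $GK=Y$ and a relatively compact open set $K'\supset K$. The mean value inequality gives a constant $C$, independent of $g\in G$, such that
$$\max_{gK}|f|^2\le C\int_{gK'}|f|^2\,d\mathrm{vol}.$$
By properness the sets $gK'$ cover $Y$ with bounded multiplicity, so $\sum_g\max_{gK}|f|^2<\infty$. Thus $|f|$ attains its maximum, and $f$ is constant. Since $G$ is infinite, $f=0$.

For a $(0,2)$-form $\alpha$ on a surface one has $*\alpha=\alpha$, so $\bar\partial^*\alpha=0$ means $\partial\alpha=0$. An element of $\mathcal H^2$ is therefore the conjugate of $f\Omega$, with $f$ holomorphic. By cocompactness $|\Omega|$ has a positive lower bound. Hence $f\in\mathcal H^0=0$. ∎

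## §3. The proof of Theorem 1

**3.1. Suppose that $G$ is infinite.** By Proposition 2.2 and (2), either $p=2$ and $c\ge16$, or $p=3$ and $c=9$. Lemma 1.3 gives $h\ge5$ in the first case and $h\ge3$ in the second. So the quotient $Q=(\mathbf Z/p)^h$ of $G$ is too large for Lemma 1.2(2). The corresponding cover $Z$ is therefore an abelian surface, and $(p,c)=(2,16)$ or $(3,9)$.

Let $T\subset Q$ be the subgroup of translations, and let $X_1$ be the abelian surface $Z/T$. Since $Q$ preserves $\Omega$, taking linear parts embeds $Q/T$ in $SL_2(\mathbf C)$. A finite abelian subgroup of $SL_2(\mathbf C)$ is diagonalizable, hence cyclic. Also $Q\ne T$, because $X$ is singular. Thus $X_1\to X$ is a $\mathbf Z/p$-cover, unramified over $X^0$.

Removing a discrete set from a smooth complex surface does not change its fundamental group. This gives the exact sequence in Theorem 1(3) and shows that $Y=\mathbf C^2$. The element $g_s$ at a branch point splits the sequence. We are in row 8 or 13.

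**3.2. Suppose that $G$ is finite.** No cover $Z$ is then an abelian surface, since otherwise $G$ would contain $\mathbf Z^4$. By Lemma 1.2, $G=(\mathbf Z/p)^k$ and $Y$ is a K3 surface with
$$\operatorname{Sing}Y=p^k(c-b)A_{p-1},$$
where $b$ is determined by $p$ and $k$. Since $h=k$, Lemma 1.3 gives
$$b\le c\le(22+2k)/p .$$
Together with (1), this leaves the following values of $c$.

| | $k=0$ | $k=1$ | $k=2$ | $k=3$ | $k=4$ |
|---|---|---|---|---|---|
| $p=2$ | $1,\dots,11$ | $8,\dots,12$ | $12,13$ | $14$ | $15$ |
| $p=3$ | $1,\dots,7$ | $6,7,8$ | $8$ | | |
| $p=5$ | $1,\dots,4$ | $4$ | | | |
| $p=7$ | $1,2,3$ | $3$ | | | |
| $p=11,13,17,19$ | $1$ | | | | |

These are the sixteen rows of Table 1 with finite group.

It remains to check the column of conditions. The entries on primitivity, including those of rows 8 and 13, follow from Lemma 1.3. As in [KZ], call a subset of $\operatorname{Sing}X$ *$p$-divisible* if it is the branch set of a $\mathbf Z/p$-cover. For finite $G$ such a set has $24/(p+1)$ points, by Lemma 1.2. If $k=1$ there is exactly one. If $k=2$, the two projections $G\to\mathbf Z/p$ give two such sets, whose union is the set of all $b$ essential points. This distinguishes row 3 from row 4, and row 11 from row 12.

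All assertions of Theorem 1 except existence are now proved.

## §4. The realization of Table 1

**4.1.** Say that $X$ has *type* $(p,c,k)$ if $G=(\mathbf Z/p)^k$. By 1.1, resolving an inessential point gives type $(p,c-1,k)$, and resolving an essential point gives type $(p,c-1,k-1)$. In view of the list in 3.2, it is enough to realize rows 8 and 13 and the types
$$(2,15,4),\quad(3,8,2),\quad(3,8,1),\quad(5,4,1),\quad(5,4,0),\quad(7,3,1),\quad(7,3,0),$$
together with $(p,1,0)$ for $11\le p\le19$. As in [KZ], we use quotient surfaces and elliptic fibrations.

Let $\tau$ be an automorphism of order $p$ of an abelian or K3 surface which preserves the 2-form and has a fixed point. (On a K3 surface the last condition is automatic.) The quotient has only $A_{p-1}$ singularities. Its minimal resolution has trivial canonical bundle and contains a rational curve, so it is a K3 surface.

**Example 4.2.** Let $p=2$ or $3$, let $\zeta=e^{2\pi i/p}$, and let $\Lambda=\mathbf Z[e^{2\pi i/3}]^2$. The quotient of $\mathbf C^2/\Lambda$ by $\tau=\operatorname{diag}(\zeta,\zeta^{-1})$ has $G=\Lambda\rtimes\langle\tau\rangle$. This gives rows 8 and 13. Resolving the image of the origin kills $\tau$ and leaves the group $\Lambda/(1-\tau)\Lambda$, of order 16 or 9. This gives $(2,15,4)$ and $(3,8,2)$.

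**Example 4.3.** Consider the smooth K3 surfaces
$$\Bigl\{\sum z_i^2=\sum z_i^3=0\Bigr\}\subset\mathbf P^4,\qquad\{z_0^4+z_1^3z_2+z_2^3z_3+z_3^3z_1=0\}\subset\mathbf P^3 .$$
On the first let $\tau$ permute the five coordinates cyclically. On the second let $\tau=\operatorname{diag}(1,\zeta,\zeta^4,\zeta^2)$ with $\zeta=e^{2\pi i/7}$. In both cases $\tau$ has determinant 1 and fixes the equations, so it preserves the 2-form. The quotients have $G=\langle\tau\rangle$. By 3.2 their types are $(5,4,1)$ and $(7,3,1)$.

**Lemma 4.4.** *Suppose that $G$ is finite and that $\Delta$ consists of one section and some fibre components of an elliptic fibration on $\widetilde X$. Then $X$ has an inessential point. Consequently, if $(p,c)=(3,8)$, $(5,4)$ or $(7,3)$, then $k=1$, $0$ or $0$ respectively.*

*Proof.* A general fibre meets $X^0$ in a torus with one puncture. So a small loop around the section is a commutator, and it is trivial in the abelian group $G$. This loop generates the local group of its chain: the loop around the $j$-th curve of a chain is the $j$-th power of a generator, and $0<j<p$. Hence $b<c$, and the values of $k$ follow from Lemma 1.2 and 3.2. ∎

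**4.5.** We recall some facts on Weierstrass equations [M]. Consider $y^2=x^3+a_2x^2+a_4x+a_6$, with $a_i\in\mathbf C[t]$ viewed as a binary form of degree $2i$. The discriminant $D$ of the cubic is then a form of degree 24. A zero of $D$ of order $n$, at which the cubic has no triple root, gives a fibre $I_n$. For $n\ge2$ this is a cycle of $n$ smooth rational curves. If all other zeros of $D$ have order less than 12, the smooth minimal model is a K3 surface with zero section $O$.

In each example below, $X$ is obtained by contracting the indicated chains. Its group is finite by 3.1.

**Example 4.6.** The following is the well-known surface with a fibre $I_{19}$ (cf. [ST]):
$$y^2=x^3+(t^4+t^3+3t^2+1)x^2+2(t^3+t^2+2t)x+t^2+t+1 .$$
Here $D=4t^5+5t^4+18t^3+3t^2+14t-31$, and the cubic at $t=\infty$ is $x^2(x+1)$. So the fibre there is $I_{19}$.

Take $O$ and 18 consecutive components of this fibre, starting with the one that meets $O$. They form a chain of 19 curves. Its subchains give $(p,1,0)$ for $11\le p\le19$. Omitting the 5th, 10th and 15th curves leaves a configuration $4A_4$ containing $O$. By Lemma 4.4 it has type $(5,4,0)$.

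**Example 4.7.** Let $u=(35t^4+140t^3-70t^2+28t-5)/128$, the Taylor polynomial of degree 4 of $t^{7/2}$ at $t=1$. Take
$$y^2=x(x^2+2ux+t^7),\qquad D=4t^{14}(u^2-t^7).$$
The fibres at $t=0,1,\infty$ are $I_{14},I_5,I_2$, and the other zeros of $D$ have total order 3.

The 13 components of $I_{14}$ disjoint from $O$ form a chain, and omitting the middle one leaves $2A_6$. A third $A_6$ is formed by the component of $I_2$ meeting $O$, the section $O$, and four consecutive components of $I_5$ starting with the one meeting $O$. By Lemma 4.4 this gives $(7,3,0)$.

**Example 4.8.** Put $u=3(t^2+1)$ and $v=4\bigl((t^2+1)^3-t^3\bigr)$. Take
$$y^2=x^3+(ux+v)^2,\qquad D=v^3(4u^3-27v)=108\,t^3v^3 .$$
The polynomial $v$ has six simple zeros, at which $u\ne0$. At $t=0,\infty$ the cubic is $(x+1)(x+4)^2$. So there are eight fibres $I_3$.

In seven of them take the two components disjoint from $O$. Add $O$ and the component of the eighth fibre that meets it. This is a configuration $8A_2$, of type $(3,8,1)$ by Lemma 4.4.

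By 4.1 these examples complete the proof of Theorem 1. ∎

## Table 1

The rows are numbered as in [KZ]. "Primitive" refers to $\mathbf Z[\Delta]\subset H^2(\widetilde X,\mathbf Z)$. The letters $H,H_i$ denote 2-divisible sets of 8 points, and $R,R_i$ denote 3-divisible sets of 6 points.

| No. | $p$ | $c$ | Condition | $\pi_1(X^0)$ | $Y$ or $\operatorname{Sing}Y$ |
|---|---|---|---|---|---|
| 1 | 2 | 1–11 | primitive | $1$ | $Y=X$ |
| 2 | 2 | 8–11 | non-primitive | $\mathbf Z/2$ | $2(c-8)A_1$ |
| 3 | 2 | 12 | exactly one $H$ | $\mathbf Z/2$ | $8A_1$ |
| 4 | 2 | 12 | $\operatorname{Sing}X=H_1\cup H_2$ | $(\mathbf Z/2)^2$ | smooth |
| 5 | 2 | 13 | non-primitive | $(\mathbf Z/2)^2$ | $4A_1$ |
| 6 | 2 | 14 | non-primitive | $(\mathbf Z/2)^3$ | smooth |
| 7 | 2 | 15 | non-primitive | $(\mathbf Z/2)^4$ | smooth |
| 8 | 2 | 16 | non-primitive | $\mathbf Z^4\rtimes\mathbf Z/2$ | $Y=\mathbf C^2$ |
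| 9 | 3 | 1–7 | primitive | $1$ | $Y=X$ |
| 10 | 3 | 6, 7 | non-primitive | $\mathbf Z/3$ | $3(c-6)A_2$ |
| 11 | 3 | 8 | exactly one $R$ | $\mathbf Z/3$ | $6A_2$ |
| 12 | 3 | 8 | $\operatorname{Sing}X=R_1\cup R_2$ | $(\mathbf Z/3)^2$ | smooth |
| 13 | 3 | 9 | non-primitive | $\mathbf Z^4\rtimes\mathbf Z/3$ | $Y=\mathbf C^2$ |
| 14 | 5 | 1–4 | primitive | $1$ | $Y=X$ |
| 15 | 5 | 4 | non-primitive | $\mathbf Z/5$ | smooth |
| 16 | 7 | 1–3 | primitive | $1$ | $Y=X$ |
| 17 | 7 | 3 | non-primitive | $\mathbf Z/7$ | smooth |
| 18 | 11, 13, 17, 19 | 1 | primitive | $1$ | $Y=X$ |
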